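\documentclass[pra,twocolumn]{revtex4}

\usepackage{amsmath,amssymb,bm}

\newcommand{\cum}[1]{\langle\!\langle #1\rangle\!\rangle}

\begin{document}

\title{Energy distribution of a single atom in an uncalibrated dipole trap}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We show that the energy distribution of a single trapped atom can be obtained from its presence or loss without knowing the trapping potential or the way in which atoms escape. The only calibrated operations are switching and rigid motion of the trap. An explicit formula gives every moment of the energy for thermal or nonthermal bound states of three-dimensional classical or quantum motion. For thermal atoms in a standing wave we also derive a null measurement of the temperature. It needs axial motion only, and the offset of its null is bounded for every loss mechanism.
\end{abstract}

\maketitle

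\section{Introduction}

The simplest observation that can be made on a single atom in a dipole trap is whether it is still there. Alt \emph{et al.}~\cite{Alt} turned this observation into a measurement of the energy distribution. They lowered a standing-wave trap adiabatically and related the depth at which an atom escapes to its initial energy, using a one-dimensional action integral and three-dimensional trajectory simulations. Their temperature, $0.09\pm0.02$~mK, was limited by the uncertainty of the trap depth. Tuchendler \emph{et al.}~\cite{Tuchendler} applied the method to optical tweezers and compared it with release and recapture. The latter technique has since received Bayesian~\cite{Glatthard} and quantum~\cite{Hoelzl,Sagi} treatments.

All of these analyses need a known potential and a model of which atoms survive. This dependence still matters. A recent experiment found a heating of 234~nK per scattered photon by release and recapture, but 135~nK by adiabatic lowering, and named the effective recapture volume as a source of uncertainty~\cite{Yokoyama}. A survival model can be avoided by imaging the atom in free flight~\cite{Fuhrmanek,Brown} or by spectroscopy~\cite{Kaufman,McDonald}. To obtain the distribution of the total energy, however, these methods still use a model of the potential or of its levels.

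This work removes both requirements from the loss measurement. We prove that survival probabilities determine the complete energy distribution through a formula in which neither the potential nor the escape dynamics appears. The motion may be anharmonic, nonseparable, chaotic or quantum mechanical, and the state need not be stationary. To our knowledge, no earlier method has this property. The work is theoretical, and all numbers given for the new procedures are evaluations of closed expressions.

Our method rests on Galilean invariance, and several of its ingredients are known. A potential that is suddenly set in motion is static in the comoving frame, which has been used to calculate the fate of a given state in a given well~\cite{Granot}. A detector translated in phase space records a convolution~\cite{Werner}. Unknown detectors are also the subject of self-calibrating and data-pattern tomography, which use prior information on the state or known probe states~\cite{Rehacek}. The new step is the inversion that eliminates the potential and the detector together, without any reference state.

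In Sec.~\ref{sec:trap} we specify the trap and the loss measurement. Section~\ref{sec:limits} explains why varying the depth alone is insufficient. The energy distribution is derived in Sec.~\ref{sec:energy}. In Sec.~\ref{sec:temp} we obtain the temperature using only the controls of a movable standing wave. We close with a summary and the remaining limitations.

\section{\label{sec:trap}Dipole trap and loss filter}

An atom of known mass $m$, position $\bm r=(x,y,z)$ and momentum $\bm p=m\bm v$ has the energy
\begin{equation}
 H=K+V(\bm r),\qquad K=\frac{p^2}{2m},
\end{equation}
with $-U_0\le V\le0$. The potential is unknown. We assume only that it is smooth with bounded derivatives and that, for some constant $C$,
\begin{equation}
 |V|\le\frac{C}{r^2},\qquad
 W\equiv\int dx\,\sup_{y,z}|\partial_xV|<\infty .
 \label{eq:decay}
\end{equation}
The initial state is bound, meaning that its energy distribution is supported in $[-U_0,0]$, and all its position moments are finite. It is otherwise arbitrary.

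Our example is the standing wave of Ref.~\cite{Alt},
\begin{equation}
 V=-U_0\frac{w_0^2}{w^2(z)}\,e^{-2(x^2+y^2)/w^2(z)}\cos^2(kz),
 \label{eq:potential}
\end{equation}
where $w^2(z)=w_0^2(1+z^2/z_0^2)$. Here $r^2V$ is bounded. Maximizing $|\partial_xV|$ over $w\ge w_0$ and integrating gives $W\le2(1+e^{-2})U_0$. Both statements also hold for a tweezer, where the factor $\cos^2(kz)$ is absent. For numerical values we use the nominal parameters of Ref.~\cite{Alt}: cesium, $2\pi/k=1064$~nm, $U_0/k_B=1.3$~mK, $k_BT=0.066\,U_0$, and oscillation frequencies $\Omega_z/2\pi=380$~kHz and $\Omega_{\rm rad}/2\pi=3.1$~kHz.

We call a \emph{filter} any fixed sequence that begins with switching on the trap and ends with the answer ``present'' or ``lost''. An example is to lower the trap, wait, raise it and look for fluorescence. Classically a filter is described by the probability $D(\bm r,\bm v)$ that an atom entering at $(\bm r,\bm v)$ survives. Quantum mechanically it is an operator $0\le D\le1$. Nonadiabaticity, tunneling, gravity, heating and missed detections during the sequence are all contained in $D$. We never calculate it.

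The filter can be executed in a frame that is displaced by $\bm a$ and moves with velocity $\bm c$. For a phase-space distribution $f$ the survival probability is then
\begin{equation}
 P(\bm a,\bm c)=\int d^3r\,d^3v\,
 f(\bm r,\bm v)\,D(\bm r-\bm a,\bm v-\bm c).
 \label{eq:conv}
\end{equation}
The same equation holds in quantum mechanics, with $f$ the Wigner function and $D$ the Weyl symbol of the filter. Switching and placement of the trap are taken to be instantaneous and exact throughout.

\section{\label{sec:limits}Limits of depth modulation}

Even infinitely slow lowering does not produce a sharp energy threshold. Neglect gravity and the variation of $w(z)$. Purely axial and purely radial oscillations are then exact solutions in the potential (\ref{eq:potential}). At depth $U_1$ their actions $\oint p\,dx$ at escape are $4\sqrt{2mU_1}/k$ and $2w_0\sqrt{2\pi mU_1}$. For $U_1\ll U_0$ the initial action is $2\pi E_0/\Omega$, where $E_0$ is counted from the trap bottom. With $\Omega_z^2=2U_0k^2/m$ and $\Omega_{\rm rad}^2=4U_0/mw_0^2$, the thresholds are
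\begin{equation}
 E_0^{\rm ax}=\frac4\pi\sqrt{U_0U_1},\qquad
 E_0^{\rm rad}=\sqrt{\frac8\pi}\,\sqrt{U_0U_1}.
\end{equation}
These are the limiting forms of the two one-dimensional curves of Ref.~\cite{Alt}. They differ by 25\%, so survival depends on how the energy is shared between the directions.

No other program $U(t)$ can dispense with knowledge of the trap. For classical motion without gravity, replace $V(\bm r)$ by $\gamma^2V(\bm r/\gamma)$, and scale the initial positions, initial velocities and detection region by $\gamma$. Under any modulation of the depth, each trajectory $\bm r(t)$ becomes $\gamma\bm r(t)$. All survival probabilities and oscillation frequencies are unchanged, while all energies are multiplied by $\gamma^2$. This applies to release and recapture as well. We supply the missing scale by moving the trap.

\section{\label{sec:energy}Moving trap and energy distribution}

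If the trap is switched off, the potential energy of the atom is discarded. If it is instead pulled away at constant velocity, energy is conserved in the moving frame, and the potential energy is recorded in the final velocity. We therefore consider the following sequence.

(i) The trap is moved rigidly along $x$ with velocity $u$ for a time $s$.

(ii) It is switched off for a time $t$, which takes one of two values $t_1<t_2$.

(iii) The filter is executed at $(\bm a,\bm c)$. The survival probability is denoted by $P_t(\bm a,\bm c)$.

Until the filter starts, the trap is positioned relative to a freely falling frame that is initially at rest. Uniform gravity then drops out of steps (i) and (ii). In this section the filter, including its detection region, can be moved in all three directions. We require that it accept a finite phase-space volume, $0<\int D<\infty$ or $0<\operatorname{Tr}D<\infty$, and that $D$ have finite moments of position and velocity.

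Define the velocity average
\begin{equation}
 \mu_n(u,s)=\bigl\langle(\tfrac12mv^2-muv_x)^n\bigr\rangle
 \label{eq:mu}
\end{equation}
at the end of step (i), and the combination
\begin{equation}
 \mathcal E_n(u,s)=\sum_{j=1}^{n+1}(-1)^{j-1}\binom{n+1}{j}\mu_n(ju,s).
 \label{eq:En}
\end{equation}
Our main result is the following.

\emph{Every $\mu_n$ is determined by $P_{t_1}$ and $P_{t_2}$ through Eq.~(\ref{eq:cumulants}) below, whatever the filter. For classical motion and any velocity $u>u_c=\sqrt{2U_0/m}+\sqrt{2W/m}$,}
\begin{equation}
 \mathcal E_n(u,s)=\langle H^n\rangle+O(s^{-2}),
 \label{eq:classical}
\end{equation}
\emph{where $\langle H^n\rangle$ refers to the initial state. For quantum motion,}
\begin{equation}
 \limsup_{s\to\infty}\,
 \bigl|\mathcal E_n(u,s)-\langle H^n\rangle\bigr|=O(u^{-l})
 \label{eq:quantum}
\end{equation}
\emph{as $u\to\infty$, for every $l$. In both cases the survival probabilities determine the energy distribution uniquely.}

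For our example $u_c$ is at most about 1~m/s. A rough upper bound on it suffices to choose $u$.

\subsection{Theory}

In the coordinate $\bm r'=\bm r-us\bm e_x$, with the laboratory momentum $\bm p$ retained, step (i) is generated by the time-independent Hamiltonian
\begin{equation}
 G=A+V(\bm r'),\qquad A=K-up_x .
\end{equation}
The moments of $G$ are conserved. Evaluated at $s=0$, they are
\begin{equation}
 M_n(u)=\langle(H-up_x)^n\rangle .
\end{equation}
This is a polynomial in $u$ of degree at most $n$, whether or not $H$ and $p_x$ commute. Its $(n+1)$th finite difference vanishes, so that
\begin{equation}
 \langle H^n\rangle=M_n(0)
 =\sum_{j=1}^{n+1}(-1)^{j-1}\binom{n+1}{j}M_n(ju).
 \label{eq:extrap}
\end{equation}
Thus the value at $u=0$, where the atom would never leave, follows exactly from large velocities, where it does. Since $\mu_n=\langle A^n\rangle$, it remains to bound $\mu_n-M_n$.

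Consider classical motion first. A bound atom has speed at most $v_0=\sqrt{2U_0/m}$, so initially $\dot x'\le-(u-v_0)$. As long as $\dot x'<0$, the coordinate $x'$ is monotonic, and by Eq.~(\ref{eq:decay}) the quantity $m\dot x'^2/2$ changes by at most $W$. Hence
\begin{equation}
 \dot x'^2\ge(u-v_0)^2-2W/m\equiv\nu^2>0 .
\end{equation}
The atom therefore never turns around, and $x'(s)\le x(0)-\nu s$. It follows that $|V|\le4C/(\nu s)^2$ unless $x(0)>\nu s/2$. By Chebyshev's inequality that event has probability $O(s^{-2})$. At fixed $u$ both $G$ and $A=G-V$ are bounded uniformly over the ensemble, so $|G^n-A^n|\le{\rm const}\times|V|$. We obtain $\mu_n-M_n=O(s^{-2})$, which together with Eq.~(\ref{eq:extrap}) proves Eq.~(\ref{eq:classical}).

In quantum mechanics a small part of the wave function is carried along by the trap and must be controlled. We use two standard facts about a smooth bounded potential with $V=O(r^{-2})$: the operator $H$ has no positive eigenvalues~\cite{Kato} and no singular continuous spectrum~\cite{Agmon}. If $\Pi_0$ projects onto $H\le0$, then $1-\Pi_0$ therefore projects onto the absolutely continuous subspace. Let $H_u$ and $\Pi_u$ be the conjugates of $H$ and $\Pi_0$ by the boost $e^{imux'/\hbar}$, so that
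\begin{equation}
 H_u=\frac{(\bm p-mu\bm e_x)^2}{2m}+V=G+\tfrac12mu^2 .
\end{equation}

Take a normalized state $\psi=\Pi_0\psi$, and let $\psi_s=e^{-iGs/\hbar}\psi$. The identity $G^n-A^n=\sum_{j=0}^{n-1}A^jVG^{n-1-j}$ gives
\begin{equation}
 |\mu_n-M_n|\le\sum_{j=0}^{n-1}
 \|A^j\psi_s\|\,\|VG^{n-1-j}\psi_s\| .
 \label{eq:telescope}
\end{equation}

We begin with the first factor. Because $V$ has bounded derivatives, $K^j(H+2U_0)^{-j}$ is a bounded operator for every $j$. In particular, $C_l=\|\,|\bm p|^l\,\Pi_0\|$ is finite for every $l$. Applying the boost shows that $(A+mu^2/2)^j(H_u+2U_0)^{-j}$ has a norm independent of $u$. Moreover, $\|(H_u+2U_0)^j\psi_s\|$ is conserved, and at $s=0$ it is bounded by a polynomial in $u$, since the $C_l$ are finite. Thus $\|A^j\psi_s\|$ is bounded by a polynomial in $u$, uniformly in $s$ and $\psi$.

In the second factor we insert $1=\Pi_u+(1-\Pi_u)$. Every vector in the absolutely continuous subspace tends weakly to zero under the evolution, by the Riemann--Lebesgue lemma. We apply this to $(H_u+2U_0)G^{n-1-j}(1-\Pi_u)\psi$. The operator $V(H_u+2U_0)^{-1}$ is compact, so this contribution tends to zero in norm. On the range of $\Pi_u$ we have $|G|\le U_0+mu^2/2$. Therefore
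\begin{align}
 &\limsup_{s\to\infty}\|VG^{n-1-j}\psi_s\|\nonumber\\
 &\qquad\le U_0\,(U_0+\tfrac12mu^2)^{n-1-j}\,\|\Pi_u\Pi_0\| .
\end{align}

Finally, let $Q$ project onto $|\bm p|\le mu/2$. On its range $|\bm p-mu\bm e_x|\ge mu/2$, and hence
\begin{equation}
 \|\Pi_u\Pi_0\|\le\|\Pi_uQ\|+\|(1-Q)\Pi_0\|
 \le\frac{2C_l}{(mu/2)^l}
\end{equation}
for every $l$. This decay outweighs all the polynomial factors in Eq.~(\ref{eq:telescope}). The bounds are uniform in $\psi$, so they extend to mixed states by dominated convergence. With Eq.~(\ref{eq:extrap}), this proves Eq.~(\ref{eq:quantum}).

\subsection{Measurement of the energy distribution}

We now extract $\mu_n$ from presence or loss. Let
\begin{equation}
 \chi(\bm q,\bm\xi)
 =\bigl\langle e^{i(\bm q\cdot\bm r+\bm\xi\cdot\bm v)}\bigr\rangle
\end{equation}
be the characteristic function at the end of step (i). Evolution for a finite time in a potential with bounded derivatives keeps all moments finite, so $\chi$ is smooth. Free flight replaces $\bm r$ by $\bm r+\bm vt$, both classically and as an operator identity. It therefore changes $\chi$ into $\chi(\bm q,\bm\xi+t\bm q)$.

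The Fourier transform of Eq.~(\ref{eq:conv}) is
\begin{align}
 \tilde P_t(\bm q,\bm\xi)
 &=\int d^3a\,d^3c\;e^{i(\bm q\cdot\bm a+\bm\xi\cdot\bm c)}
 P_t(\bm a,\bm c)\nonumber\\
 &=\chi(\bm q,\bm\xi+t\bm q)\,\tilde D(\bm q,\bm\xi),
 \label{eq:fourier}
\end{align}
where $\tilde D=\int d^3r\,d^3v\,De^{-i(\bm q\cdot\bm r+\bm\xi\cdot\bm v)}$. In the quantum case $P_t$ is integrable and Eq.~(\ref{eq:fourier}) holds for every trace-class $D$, with $\tilde D=(2\pi\hbar/m)^3\operatorname{Tr}[De^{-i(\bm q\cdot\bm r+\bm\xi\cdot\bm v)}]$~\cite{Werner}.

Both factors are smooth and are positive at the origin, so we can take logarithms nearby. The filter does not depend on the flight time and cancels in the ratio:
\begin{equation}
 \nabla_{\bm q}\ln\frac{\tilde P_{t_2}}{\tilde P_{t_1}}\bigg|_{\bm q=0}
 =(t_2-t_1)\,\nabla_{\bm\xi}\ln\chi(0,\bm\xi).
 \label{eq:ratio}
\end{equation}
Here $\chi(0,\bm\xi)$ is the characteristic function of the velocity. After normalization, $P_t$ is a probability density of the settings $(\bm a,\bm c)$. Denote its joint cumulants by $\cum{\cdots}_t$. Comparing Taylor coefficients in Eq.~(\ref{eq:ratio}) gives all the velocity cumulants,
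\begin{align}
 &\cum{v_{i_1}v_{i_2}\cdots v_{i_l}}\nonumber\\
 &\quad=\frac{\cum{a_{i_1}c_{i_2}\cdots c_{i_l}}_{t_2}
 -\cum{a_{i_1}c_{i_2}\cdots c_{i_l}}_{t_1}}{t_2-t_1}.
 \label{eq:cumulants}
\end{align}
For example, the variance of $v_x$ is the rate at which the covariance of $a_x$ and $c_x$ grows with the flight time. Equation~(\ref{eq:cumulants}) is exact for any two flight times and for a filter of any width. Since $\mu_n$ is the mean of a polynomial of degree $2n$ in $\bm v$, it is fixed by the cumulants up to order $2n$.

The moments of a distribution on a bounded interval determine it uniquely, which completes the proof of the main result. Two experiments with the same survival probabilities thus have the same energy distribution, even if their potentials and filters differ.

The resolution at finite order follows from a standard argument (see, e.g., Ref.~\cite{Kong}). By Jackson's theorem~\cite{Cheney}, a function $h(E)$ with $|h'|\le1$ on $[-U_0,0]$ lies within $\pi U_0/[4(n+1)]$ of a polynomial of degree $n$. Two distributions on this interval with the same first $n$ moments therefore satisfy
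\begin{equation}
 |\langle h\rangle_1-\langle h\rangle_2|\le\frac{\pi U_0}{2(n+1)}.
\end{equation}

The data can be collected one atom at a time. In each shot, draw $(\bm a,\bm c)$ from a known positive density with power-law tails. If the atom survives, record the desired monomial in $\bm a$ and $\bm c$ divided by this density, and otherwise record zero. This is an unbiased estimate of the corresponding moment of $P_t$. Its variance is finite, because all moments of $P_t$ are. As $\mathcal E_n$ is a smooth function of finitely many such moments, its statistical error after $N$ shots is of order $N^{-1/2}$ at fixed $n$, $u$ and $s$.

The prefactor can be large. For a cold atom the term $up_x$ fluctuates much more than $H$, and Eq.~(\ref{eq:En}) amplifies noise increasingly with $n$. We therefore claim no saving in the number of shots. If only a temperature is wanted, the following procedure is much cheaper.

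\section{\label{sec:temp}Temperature from axial motion}

A standing wave can be shifted and moved along $z$ through the phase and frequency difference of its beams. We use these controls to compare the thermal velocity of the atom with artificial random velocities of the trap. Comparing thermal noise with a reference in the same receiver is an old idea~\cite{Dicke}. Related methods for atomic clouds use the decay of a density grating~\cite{Mitsunaga} or the response of the momentum distribution to lattice shaking~\cite{Roscilde}.

Choose a trial temperature $T'$, a time $t$ and an order $L=1$ or $2$. For each shot, draw independent Gaussian velocities $b_0,\dots,b_L$ with mean zero and variance $k_BT'/m$. In sequence $j=0,\dots,L$ the trap is switched off for the time $jt$. The filter is then executed with the axial offsets
\begin{equation}
 a=-t\sum_{i\ne j}i\,b_i,\qquad c=-\sum_{i\ne j}b_i .
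 \label{eq:offsets}
\end{equation}
From the mean survival probabilities $P_j$ we form
\begin{equation}
 \Delta_1=P_0-P_1\quad\text{or}\quad\Delta_2=P_0-2P_1+P_2 .
\end{equation}
The measurement consists in adjusting $T'$ until $\Delta_L$ vanishes.

\subsection{Theory}

In this section the motion is classical. As in the simulations of Ref.~\cite{Alt}, we set $w(z)=w_0$, so that moving the interference pattern is a rigid translation. The filter is any function $0\le D\le1$. It may depend on all six variables and may be periodic in $z$. Gravity acts along $-y$ and is not compensated.

The thermal reference state is
\begin{equation}
 f\propto e^{-\beta(K+V+mgy)},\qquad\beta=1/k_BT,
 \label{eq:gibbs}
\end{equation}
within one lattice period. To normalize it, $V$ is continued beyond the occupied region as a radially confining potential. We need only a bound $m\Omega^2$ on the norm of its transverse Hessian. For Eq.~(\ref{eq:potential}) one can take $\Omega=\Omega_{\rm rad}$. The actual state may differ from $f$ by a total variation distance $\eta$, which is the largest difference in the probability of any event.

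Put $\sigma^2=k_BT/m$ and $\Lambda=\Omega+g/\sigma$. \emph{At $T'=T$, every filter satisfies}
\begin{align}
 |\Delta_1|&\le\Lambda t/\sqrt\pi+2\eta,\label{eq:b1}\\
 |\Delta_2|&\le2\Lambda^2t^2+4\eta .\label{eq:b2}
\end{align}
\emph{If $D$ is even in the transverse velocity $\bm v_\perp$, then also}
\begin{equation}
 |\Delta_1|\le\Lambda^2t^2+2\eta .\label{eq:b3}
\end{equation}
The last case includes any survival criterion based on the total, axial or radial energy. These bounds are useful because the signal develops on the axial time scale, whereas $\Lambda$ is set by the radial frequency, which is about 120 times smaller.

To prove them we may set $\eta=0$, since replacing the actual state by $f$ changes each $P_j$ by at most $\eta$. In sequence $j$, define $\tilde b_j=v_z$ and $\tilde b_i=b_i$ for $i\ne j$. By Eq.~(\ref{eq:offsets}), the atom enters the filter with relative axial position $z+Y$ and relative axial velocity $X$, where
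\begin{equation}
 Y=t\sum_{i=0}^Li\,\tilde b_i,\qquad X=\sum_{i=0}^L\tilde b_i .
 \label{eq:XY}
\end{equation}
In the state (\ref{eq:gibbs}), $v_z$ is Gaussian and independent of all other variables, however anharmonic the potential is. At $T'=T$ it has the same distribution as each $b_i$. The pair $(X,Y)$ then has the same distribution in all sequences and is independent of $(\bm r,\bm v_\perp)$.

The sequences thus differ only in their transverse flight. Averaging the filter over $(X,Y)$ gives a function $\bar D(\bm r,\bm v_\perp)$ between 0 and 1, and $P_j=F(jt)$ with
\begin{equation}
 F(s)=\int\bar D\,e^{s\mathcal L}f,\qquad
 \mathcal L=-\bm v_\perp\!\cdot\!\nabla_\perp+g\,\partial_{v_y}.
\end{equation}
Transverse flight conserves $K+mgy$. Hence
\begin{equation}
 \mathcal Lf=\beta\dot Vf,\qquad
 \mathcal L^2f=(\beta^2\dot V^2-\beta\ddot V)f,
\end{equation}
where $\dot V=\bm v_\perp\cdot\nabla_\perp V$ and $\ddot V=(\bm v_\perp\cdot\nabla_\perp)^2V-g\,\partial_yV$.

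Both $\mathcal Lf$ and $\mathcal L^2f$ integrate to zero, and the flight preserves phase-space volume. Since $0\le\bar D\le1$, each derivative of $F$ is bounded by the integral of the negative part of the corresponding function. For all $s$ this gives
\begin{equation}
 |F'(s)|\le\tfrac12\beta\langle|\dot V|\rangle,\qquad
 |F''(s)|\le\beta\langle|\ddot V|\rangle,
\end{equation}
with averages taken in $f$. Integration by parts yields
\begin{align}
 \langle(\partial_xV)^2\rangle&=k_BT\langle\partial_x^2V\rangle,\nonumber\\
 \langle(\partial_yV)^2\rangle&=k_BT\langle\partial_y^2V\rangle+m^2g^2 ,
\end{align}
and each of these is at most $(m\sigma\Lambda)^2$. Averaging over the Gaussian velocities gives $\langle|\dot V|\rangle=\sigma\sqrt{2/\pi}\,\langle|\nabla_\perp V|\rangle$ and $\langle v_\perp^2\rangle=2\sigma^2$. By the Cauchy--Schwarz inequality,
\begin{equation}
 |F'|\le\frac{\Lambda}{\sqrt\pi},\qquad
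 |F''|\le2\Omega^2+\frac{g\Lambda}{\sigma}\le2\Lambda^2 .
\end{equation}

The first bound proves Eq.~(\ref{eq:b1}). The second proves Eq.~(\ref{eq:b2}), because $\Delta_2=\int_0^t\!\int_0^tF''(s+s')\,ds\,ds'$. If $D$ is even in $\bm v_\perp$, then $F'(0)=\beta\langle\bar D\dot V\rangle=0$, and Taylor's formula gives Eq.~(\ref{eq:b3}).

These inequalities provide a test that is valid for an unknown filter. Divide $N$ shots among the sequences in proportion to the magnitudes of their coefficients in $\Delta_L$. By Hoeffding's inequality, the measured value lies within $2^L\sqrt{\ln(2/\delta)/2N}$ of $\Delta_L$ with probability at least $1-\delta$. Reject a trial temperature if the measured $|\Delta_L|$ exceeds the applicable bound by more than this amount. The true temperature is then rejected with probability at most $\delta$. A poor filter leaves a wide range of temperatures unrejected, but it cannot invalidate the test.

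\subsection{Sensitivity}

The precision is set by the slope $S_L=|T'\,d\Delta_L/dT'|$ at the null, which is measured along with it. To show its size we use the solvable model
\begin{equation}
 D=\cos^2(kz)\,e^{-mv_z^2/2U_0},
 \label{eq:model}
\end{equation}
a soft cut on the axial energy at the scale $U_0$. This model plays no role in the bounds above.

Let $\theta_i$ be the variance of $\tilde b_i$. The Gaussian average over Eq.~(\ref{eq:XY}) gives
\begin{align}
 P&=\frac12\sqrt{\frac{U_0}{mB}}\,
 \bigl(1+\mathcal C\,e^{-2k^2R}\bigr),\\
 R&=t^2\Bigl[\sum_ii^2\theta_i
 -\frac1B\Bigl(\sum_ii\,\theta_i\Bigr)^2\Bigr],
\end{align}
where $B=U_0/m+\sum_i\theta_i$ and $\mathcal C=\langle\cos2kz\rangle$. The value of $B$ is the same in all sequences. For $L=1$ the two values of $R$ differ by $t^2k_B(T'-T)U_0/m^2B$, so $T'=T$ is the only null.

With $\epsilon=k_BT/U_0$ and $\zeta=2k^2\sigma^2t^2$, differentiation yields
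\begin{align}
 S_1&=\frac{\mathcal C\,\zeta\,e^{-\alpha_1\zeta}}{2(1+2\epsilon)^{3/2}},
 &\alpha_1&=\frac{1+\epsilon}{1+2\epsilon},\\
 S_2&=\frac{\mathcal C\,\zeta\,e^{-\alpha_2\zeta}}{(1+3\epsilon)^{1/2}},
 &\alpha_2&=\frac{5+6\epsilon}{1+3\epsilon}.
\end{align}
The slopes are largest at $\zeta=1/\alpha_L$. To first order, the relative systematic error of $T$ is at most the bound on $|\Delta_L|$ divided by $S_L$. The relative statistical error is $2^L\sqrt{P(1-P)/N}/S_L$.

Table~\ref{tab:errors} lists these quantities for our example, where $\sigma=7.3$~cm/s, $\Lambda=1.96\times10^4$~s$^{-1}$ and $\mathcal C\approx1-\epsilon\approx0.93$. We estimate that cutting off the Boltzmann distribution at the rim of the trap corresponds to an $\eta$ of order $10^{-4}$. Equations~(\ref{eq:b2}) and (\ref{eq:b3}) then limit the combined effect of the unknown potential and escape dynamics to the percent level. In Ref.~\cite{Alt} the trap depth alone contributed 23\%. For $L=1$ the statistical error falls below that value after about 800 atoms.

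\begin{table}
 \caption{\label{tab:errors}Calculated relative errors of the temperature for the parameters of Ref.~\cite{Alt}. The slopes are those of the model (\ref{eq:model}). The systematic bounds apply to every filter of the stated class that has this slope.}
 \begin{ruledtabular}
 \begin{tabular}{lcccc}
  Procedure & $t$ ($\mu$s) & $S_L$ & Systematic & Statistical\\
  \hline
  $L=1$, any $D$ & 1.7 & 0.15 & $12\%+13\eta$ & $6.4/\sqrt N$\\
  $L=1$, even $D$ & 1.7 & 0.15 & $0.7\%+13\eta$ & $6.4/\sqrt N$\\
  $L=2$, any $D$ & 0.77 & 0.069 & $0.7\%+58\eta$ & $28/\sqrt N$\\
 \end{tabular}
 \end{ruledtabular}
\end{table}

A slow filter moving with velocity $c$ would carry the atom out of the focal region. In practice one would give the atom the velocity $-c$ before release and run the filter at rest. This is equivalent by Galilean invariance, and any disturbance caused by the acceleration counts toward $\eta$. Finite switching times and quantum motion are not included in Table~\ref{tab:errors}. In harmonic approximation the latter raises the velocity variance by the fraction $(\hbar\Omega_z/k_BT)^2/12\approx0.4\%$.

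\section{Conclusions and outlook}

The presence or loss of a single atom determines its energy distribution even when the potential and the loss mechanism are unknown. Pulling the trap away at several velocities eliminates the potential, and comparing two flight times eliminates the filter. Adiabatic lowering can still serve as the filter, but it need no longer be adiabatic or be simulated. For thermal atoms in a standing wave, axial motion alone gives the temperature in terms of the atomic mass, the wavelength and programmed frequencies, phases and times.

The full reconstruction requires rigid motion of the trap in three dimensions, and high moments will be costly in shots. Finding the smallest number of atoms needed for a given energy resolution remains open. The null measurement needs only fast control of the intensity, phase and frequency of the two beams, and is the natural first experimental test.

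\end{document}
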